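\documentclass[onecolumn,pre,letterpaper]{revtex4}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\kz}{\theta_{\rm KZ}}
\newcommand{\pf}{\noindent\emph{Proof.} }
\newcommand{\epf}{\hfill$\square$\medskip}
\begin{document}

\title{Broadband dissipation in flexural wave turbulence: from the damped kinetic equation to the Kolmogorov-Zakharov spectrum and its first correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Real plates damp flexural waves at all scales, and their spectra are steeper than the Kolmogorov-Zakharov prediction. Simulations recover that prediction when the damping is removed from a band of wavenumbers. Here the isotropic kinetic equation of the F\"oppl-von K\'arm\'an plate is analysed with its exact interaction coefficient, with forcing, and with a damping rate from a class that contains the measured law $\gamma=a+bk^2$. We construct stationary states. We prove that they, and all classical stationary states, differ from the logarithmic Kolmogorov-Zakharov spectrum by an amount whose mean over an octave stays bounded however long the cascade is. No transparency window and no ansatz are required. We then show that the accepted spectrum is incomplete: the factor $L=\ln(k_d^2/k^2)$ under the cube root has to be replaced by $L-\beta\ln L$, where $\beta$ is a universal positive number. To this accuracy, dissipation enters only through the wavenumber $k_d$, which is determined.
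\end{abstract}

\maketitle

\section{Introduction}

\subsection{Weak turbulence in damped plates}

The Weak Turbulence Theory (WTT) describes random weakly nonlinear waves by a kinetic equation~\cite{Zakharov,Nazarenko}. Its constant flux solutions, the Kolmogorov-Zakharov (KZ) spectra, are computed in a transparency window that is free of forcing and damping. For thin elastic plates the KZ spectrum was obtained by D\"uring, Josserand and Rica~\cite{During}, but experiments gave steeper spectra~\cite{Boudaoud,Mordant}.

The discrepancy was traced to damping~\cite{Humbert13,MAM}. Miquel, Alexakis and Mordant~\cite{MAM} reproduced the experiments by simulations with the measured rate $\gamma=a+bk^2$. When they filtered this rate out of the inertial range, both the shape of the KZ spectrum and its scaling with the injected power were restored. They left open the effect of realistic damping on the solutions of the kinetic equation. This is the question treated here.

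\subsection{Thin plates kinetic equation}

The deflection $\zeta$ of a plate with density $\rho$ and Young's modulus $E$ obeys the F\"oppl-von K\'arm\'an (FVK) equations
\begin{equation}
\ddot\zeta=-c^2\nabla^4\zeta+\rho^{-1}\{\zeta,\Psi\},\qquad \nabla^4\Psi=-\tfrac{E}{2}\{\zeta,\zeta\},
\end{equation}
where $\{\zeta,\Psi\}=\zeta_{xx}\Psi_{yy}+\zeta_{yy}\Psi_{xx}-2\zeta_{xy}\Psi_{xy}$. Linear waves have frequency $\omega=ck^2$. Four waves with $\sum\mathbf k_i=0$ are coupled by the vertex $ES/\rho$, with
\begin{equation}
S=T_{12,34}+T_{13,24}+T_{14,23},\qquad
T_{12,34}=\frac{|\mathbf k_1\times\mathbf k_2|^2\,|\mathbf k_3\times\mathbf k_4|^2}{|\mathbf k_1+\mathbf k_2|^4}.
\end{equation}

We consider isotropic spectra and put $x=k^2$. The unknown $\theta(x)=E^{(2D)}(\mathbf k)$ is the power spectrum of the normal velocity, so that $E^{(1D)}(k)=2\pi k\theta$ and the energy per unit mass is $(4\pi)^{-1}\int\theta\,dx$. It plays the role of a temperature, and we write $u=1/\theta$.

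A resonant \emph{quartet} is a list of signed frequencies with $x_1+x_2+x_3+x_4=0$. This covers both the $2\leftrightarrow2$ and the $3\leftrightarrow1$ processes. For any function $f$ we set
\begin{equation}
f_i=f(|x_i|),\qquad [f]=\sum_{i=1}^4x_if_i,\qquad \Theta=\theta_1\theta_2\theta_3\theta_4 .
\end{equation}
With a source $F$ and a damping rate $\gamma$, the stationary form of the kinetic equation of Refs.~\cite{During,During17} is
\begin{equation}
g\,\mathcal C(\theta)+F-\gamma\theta=0,\qquad
\mathcal C(\theta)(x_1)=x_1\int_{\mathbb R^2}W\,\Theta\,[u]\,dx_2dx_3 .
\label{kin}
\end{equation}
The kernel is an integral over the directions $\vartheta_i$ of wavevectors of lengths $k_i=|x_i|^{1/2}$:
\begin{equation}
W=(x_1x_2x_3x_4)^{-2}\int S^2\,\delta\Big(\sum\mathbf k_i\Big)\,d^4\vartheta .
\end{equation}
In this normalization $g=E^2/(768(2\pi)^4\rho^2c^7)$, a value that no proof uses. We take Eq.~(\ref{kin}) as the model. Source and damping terms of this form have been derived for the nonlinear Schr\"odinger equation~\cite{Grande}.

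\subsection{Known results on the stationary spectrum}

\subsubsection{Kolmogorov-Zakharov spectrum}

For plates the KZ exponent coincides with that of equipartition, $\theta=$ const, which carries no flux. As in two-dimensional optical turbulence~\cite{Dyachenko}, a logarithm is introduced. This gives $\theta\propto P^{1/3}\ln^{1/3}(k^*/k)$ for a flux $P$~\cite{During,During17}. The calculation is formal and leaves $k^*$ free. A recent systematic expansion for the two-dimensional Gross-Pitaevskii equation also starts from a logarithmic ansatz~\cite{Zhu}. An exact flux relation is known for the FVK equations~\cite{Krstulovic}, but it concerns a third order moment. Rigorous stability results for KZ spectra~\cite{Collot,Wang} deal with power laws of the three-dimensional Schr\"odinger kinetic equation.

\subsubsection{Effect of damping}

The closest work is that of Humbert \emph{et al.}~\cite{Humbert16}. They replaced $\mathcal C$ by $\partial_x(x\theta^2\partial_x\theta)$, an operator designed to vanish on the equipartition and KZ spectra. For $\gamma\propto\omega^\lambda$ they found in this model a cutoff frequency proportional to $P^{2/(3+3\lambda)}$. The model was not derived from the kinetic equation.

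\subsection{Article overview}

Section~\ref{sec2} states two theorems on Eq.~(\ref{kin}). The first establishes the KZ spectrum, with its constant and its cutoff, under broadband damping. The second gives a correction that is absent from the KZ formula and from the model of Ref.~\cite{Humbert16}. In Sec.~\ref{sec3} we bound the entropy production of the whole cascade, which forces the spectrum to be locally close to equipartition. In Sec.~\ref{sec4} we expand the energy flux around this local equilibrium and integrate it.

The use of entropy production to control rough solutions comes from the theory of the Boltzmann equation~\cite{DiPerna}. So does the idea of measuring fluctuations quadratically when they are small and linearly when they are large~\cite{BGL}.

\section{Description of the problem}
\label{sec2}

\subsection{Forcing and dissipation}

\paragraph*{Forcing:} $F\ge0$ is any nonzero integrable function, and $P=g^{-1}\int F\,dx$. The injected power per unit mass is $gP/4\pi$.

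\paragraph*{Dissipation:} Given a wavenumber $k_d$, we measure $x$, $\theta$, $F$ and $\gamma$ in units of $k_d^2$, $P^{1/3}$, $gP/k_d^2$ and $gP^{2/3}/k_d^2$. Then $g=1$ and $\int F\,dx=1$. We assume that $\gamma\geq0$ is continuous and that, for some $M\ge1$,
\begin{equation}
\gamma(x)\le M(1+x)^M\quad(x>0),\qquad \gamma(x)\ge 1/M\quad(x\ge1).
\label{hyp}
\end{equation}
The measured law satisfies (\ref{hyp}) with $M=1$, whatever the values of $a$, $b$ and $P$, if $k_d$ is defined in physical units by
\begin{equation}
(a+bk_d^2)\,k_d^2=gP^{2/3}.
\label{kd}
\end{equation}
A rate that vanishes for $k<k_d/2$ is also allowed.

\paragraph*{Notation:} Functions of $x$ are also viewed as functions of $s=\ln x$, with $s_i=\ln|x_i|$. The letter $t$ denotes a value of $s$, and primes on functions denote derivatives in this variable. We write $X\lesssim Y$ for $X\le CY$, where $C$ depends at most on $M$, and $X\asymp Y$ when also $Y\lesssim X$. We put
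\[
w(s)=e^{-|s|/9},\qquad w_t(s)=w(s-t),\qquad \Phi(z)=\min\{(z-1)^2,|z-1|\}.
\]
We fix a smooth step $\varphi$, equal to $0$ for $s\le-2$ and to $1$ for $s\ge2$, with $\varphi'$ even and positive on $(-2,2)$. Finally $\varphi_t(s)=\varphi(s-t)$ and $\chi_t=1-\varphi_t$.

\subsection{Stationary states}

Let $d\mu=\frac18W\,dx_1dx_2dx_3$. The kernel $W$ is symmetric and homogeneous of degree $-5$, so $\mu$ has degree $-2$. Symmetrization gives
\begin{equation}
\int f\,\mathcal C(\theta)\,dx=\int\Theta\,[u]\,[f]\,d\mu=\int_{\mathbb R^3}K_f\,\theta_1\theta_2\theta_3\,d^3s,
\qquad K_f=\tfrac12\sum x_4[f]\,W|x_1x_2x_3|,
\label{weak}
\end{equation}
where the sum runs over the signs of $x_1,x_2,x_3$. The energy flux through the scale $t$ is $\Pi(t)=\int K_{\varphi_t}\theta_1\theta_2\theta_3\,d^3s$. By a \emph{stationary state} we mean a state of either of the following kinds.

\paragraph*{Classical states:} $\theta$ is bounded, is bounded away from zero on bounded intervals of $x$, and solves Eq.~(\ref{kin}) almost everywhere. The energy transfer converges absolutely: $\int|x_1\Theta[u]|\,d\mu<\infty$. The first equality in (\ref{weak}) then holds for all bounded $f$.

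\paragraph*{Limit states:} Replace $W$ by $W_n=\min\{W,n(\max|x_i|)^{-5}\}$ if all $|s_i|\le n$, and by $0$ otherwise. Consider positive solutions, extended by zero, of
\begin{equation}
e^s\big(\mathcal C_n(\theta)+F-\gamma\theta\big)+n^{-2}(\theta''-\theta)=0\quad(|s|<n),\qquad\theta'(\pm n)=0 .
\label{reg}
\end{equation}
A limit state is a weak limit of such solutions, on compact sets of $s$, along a sequence $n\to\infty$. It may be a measure, in which case $\int|\cdot|\,ds$ means total variation.

\subsection{Results}

For a quartet let $\bar s=\frac14\sum s_i$ and
\[
h=[s]=\sum x_i\ln|x_i|,\qquad h_2=\sum x_i(s_i-\bar s)^2,\qquad d\mu_t=\varphi'(\max s_i-t)\,d\mu .
\]
We define two pure numbers,
\begin{equation}
\kappa=\int h^2\,d\mu_0,\qquad \beta=\frac{2}{3\kappa}\int h\,h_2\,d\mu_0 .
\label{const}
\end{equation}
They do not depend on $\varphi$, since $h^2d\mu$ and $hh_2\,d\mu$ are invariant under dilations. Their convergence is shown in Sec.~\ref{loc}. With $\ln_+=\max(\ln,0)$, let
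\begin{equation}
\kz(x)=\left(\frac3\kappa\int_0^\infty F(z)\,\ln_+\frac1{\max(x,z)}\,dz\right)^{1/3}.
\end{equation}

\begin{theorem}\label{th1}
Assume (\ref{hyp}). Limit states exist, and they satisfy $\int K_f\theta_1\theta_2\theta_3\,d^3s=\int f(\gamma\theta-F)\,dx$ for all smooth $f$ of compact support in $s$. Every stationary state satisfies $\int\gamma\theta\,dx=1$ and
\begin{equation}
\int_t^{t+1}|\theta-\kz|\,ds\lesssim1\qquad\text{for all }t.
\label{main1}
\end{equation}
The power dissipated below $x\le1$ is $\lesssim x(1+|\ln x|)^{1/3}$, and $|\Pi(t)|\lesssim e^{-t/3}$ for $t\ge0$.
\end{theorem}

If the forcing acts below $k_f$, Eq.~(\ref{main1}) reads in physical units, in the mean over any octave of $k_f<k<k_d$,
\begin{equation}
E^{(1D)}(k)=2\pi k\,(6P/\kappa)^{1/3}\left(\ln^{1/3}(k_d/k)+O(1)\right).
\label{phys}
\end{equation}
For $\gamma=a+bk^2$ the term $O(1)$ is bounded by an absolute constant.

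\begin{theorem}\label{th2}
Assume moreover that $F\le Me^{\ell}$ and that $F=0$ for $x>e^{-\ell}$, so that $\ell=\ln(k_d^2/k_f^2)$. Then every stationary state satisfies
\begin{equation}
\frac1L\int_{-2L}^{-L}\left|\theta-\Big(\frac3\kappa\big(|s|-\beta\ln|s|\big)\Big)^{1/3}\right|ds\lesssim L^{-2/3}
\qquad(1\le L\le\ell/4).
\label{main2}
\end{equation}
The number $\beta$ is strictly positive.
\end{theorem}

The term in $\beta$ changes $\theta$ by an amount of order $L^{-2/3}\ln L$, which exceeds the error. Hence no fixed $k^*$ in the usual KZ formula achieves the accuracy (\ref{main2}) throughout a long cascade.

\section{Entropy budget in the stationary regime}
\label{sec3}

In this section $\theta$ is a classical state or a solution of Eq.~(\ref{reg}). In the latter case $\mu$ is built from $W_n$, with $n$ large. The constants in the three lemmas are absolute.

\subsection{Locality of the interactions}
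\label{loc}

By symmetry we may label a quartet so that $y_i=|x_i|$ increases with $i$ and $x_4>0$. The quartet is then $(\pm y_1,-y_2,-y_3,y_4)$, the upper sign corresponding to $2\leftrightarrow2$. Put
\[
\Delta=y_4-y_3=y_2\mp y_1,\qquad\Lambda=1+\ln(y_4/\Delta).
\]
Note that $y_4\le3y_3$ and $y_2-y_1\le\Delta\le2y_2$.

\begin{lemma}\label{l1}
$W$ is continuous where $y_1\Delta>0$, and $W\gtrsim y_4^{-5}$ if $y_4\le e^4y_1$. For all quartets,
\begin{equation}
W\lesssim(y_2y_4)^{-5/2}\Lambda,\qquad |[f]|\lesssim\Delta\Lambda\,\sup|f'| .
\end{equation}
\end{lemma}

\pf Fix one of the three pairings. Let $q$ be the length of the sum of the wavevectors of either pair, and let $qr$ and $q\tilde r$ be the moduli of the two cross products. Then $T=(r\tilde r)^2$, and each of the heights $r,\tilde r$ is at most the smaller wavenumber of its pair. Given its sum, each pair has two mirror configurations, with Jacobian $qr$ or $q\tilde r$. Thus $\delta(\sum\mathbf k_i)d^4\vartheta$ becomes $2\pi\,dq/(qr\tilde r)$, summed over four configurations. Since $S^2=\sum ST$ and $\sum T^2\le S^2\le3\sum T^2$,
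\begin{equation}
(y_1y_2y_3y_4)^2\,W=2\pi\sum_{\rm pairings}\sum_{\rm conf.}\int S\,r\tilde r\,\frac{dq}q
\asymp\sum_{\rm pairings}\int(r\tilde r)^3\frac{dq}q .
\label{Wq}
\end{equation}
In every pairing $k_4-k_3\le q\le2k_4$, so dominated convergence gives the continuity. Resonance implies $k_4<k_1+k_2+k_3$, so the ranges of $q$ have positive length. The last sum in (\ref{Wq}) is therefore positive. It is lower semicontinuous by Fatou's lemma, and compactness gives the lower bound.

Next, $r\tilde r\le k_1k_4$ gives $W\lesssim y_1^{-1/2}y_2^{-2}y_4^{-5/2}\sum\int dq/q$. If $k_1\le k_2/2$ and $k_1$ is paired with $k_j$, then $|q-k_j|\le k_1$ and $\int dq/q\le4k_1/k_2$. Otherwise $y_1\asymp y_2$ and $\int dq/q\le\ln(4y_4/\Delta)$. This proves the upper bound.

Finally let $G(y)=y\,(f(y)-f(y_4))$. Then $G(0)=0$ and $|dG/dy|\le(1+\ln(y_4/y))\sup|f'|$. The bracket $[f]=G(y_4)-G(y_3)-G(y_2)\pm G(y_1)$ consists of at most three increments of $G$ over intervals of length at most $\Delta$. Each is $\lesssim\Delta\Lambda\sup|f'|$. \epf

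Using $\Lambda^2\lesssim(y_4/\Delta)^{1/12}$, we obtain
\begin{equation}
y_2\Lambda\,W\,y_1y_2y_3y_4\lesssim\Big(\frac{y_1}{y_4}\Big)^{1/3}\Big(\frac{y_2}\Delta\Big)^{1/6}\epsilon,
\qquad\epsilon=\Big(\frac{y_1\Delta}{y_2y_4}\Big)^{1/12}\le1 .
\label{master}
\end{equation}
We say that a quartet \emph{straddles} $t$ if $s_1<t+2$ and $s_4>t-2$. In that case $|s_i-t|\le s_4-s_1+2$, so $(y_1/y_4)^{1/3}$ is bounded by a constant times the product of any three of the $w_t(s_i)$. Any three of the $x_i$ can serve as coordinates, and $y_2/\Delta\le1+|s_1-s_2|^{-1}$. On straddling quartets we thus have, for each $j$,
\begin{align}
y_j\Delta\Lambda\,d\mu&\lesssim\prod_{i\ne j}w_t(s_i)\,ds_i,\label{A}\\
y_jy_2\Lambda\,d\mu&\lesssim\big(1+|s_1-s_2|^{-1/6}\big)\prod_{i\ne j}w_t(s_i)\,ds_i .\label{B}
\end{align}
We shall use three consequences.

(i) By (\ref{B}) with $j=3$ or $4$, the marginal of $y_2y_4\Lambda\,d\mu$ (on straddling quartets) in any single $s_i$ has density $\lesssim w_t$. In particular the integrals (\ref{const}) converge, because $|h|\lesssim y_2\Lambda$ and $|h|+|h_2|\lesssim y_4(1+s_4-s_1)^2$.

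(ii) The kernel $K=K_\varphi$ obeys $|K|\lesssim w(s_1)w(s_2)w(s_3)$. It is continuous, since by (\ref{master}) it tends to zero with $y_1\Delta$. The same holds for $K_f$, with a constant depending on $f$, if $f$ is smooth with compact support.

(iii) For large $n$, $W_n$ differs from $W$ on a straddling quartet only if $\Delta/y_4$ or $y_1/y_4$ is small, and then $\epsilon$ is small. Hence (\ref{A}) and (\ref{B}) hold for the kernel $W-W_n$ with a factor that tends to zero, locally uniformly in $t$.

\subsection{Entropy production and distance to equipartition}

Let $I_t=(t-1,t+1)$, let $A(t)$ be the mean of $\theta$ over $I_t$, and define
\[
\Omega(t)=\inf_\alpha\int_{I_t}|\theta-\alpha|\,ds,\qquad
\sigma(t)=\int_{\text{all }|s_i-t|<2}\Theta\,[u]^2\,d\mu .
\]
The next lemma is the key estimate. It is uniform over all positive integrable spectra, however peaked or depleted.

\begin{lemma}\label{l2}
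$\Omega(t)^2\lesssim\sigma(t)$. If $\sigma(t)/A(t)^2$ is below an absolute constant, then also $A(t)^2\int_{I_t}\Phi(\theta/A(t))\,ds\lesssim\sigma(t)$.
\end{lemma}

For solutions of Eq.~(\ref{reg}) this is asserted when $|t|\le n-2$.

\medskip
\pf By scaling we take the window to be $I=\{1<x<e^2\}$ and $A=1$. Since $\Omega\lesssim1$, we may assume that $\sigma$ is small.

\emph{A linear inequality.} Let $\Sigma$ be the set of quartets with all $|x_i|\in I$, with Lebesgue measure. For $q=1,2$,
\begin{equation}
\inf_\alpha\|f-\alpha\|_{L^q(I)}\lesssim\|[f]\|_{L^q(\Sigma)} .
\label{lin}
\end{equation}
To see this, integrate $[f]$ over the section of $\Sigma$ at fixed $x_1\in I$. The area of the section is continuous and bounded below. After division by $x_1$ and by this area, the result is $f+\mathcal Bf$, where $\mathcal B$ has a continuous kernel and is therefore compact. Thus $\|f\|\lesssim\|[f]\|+\|\mathcal Bf\|$. By the usual compactness argument (Peetre's lemma), it suffices to check that $[f]=0$ forces $f$ to be constant. In that case $f=-\mathcal Bf$ is continuous. The function $G=xf$ satisfies $G(y)+G(z)=2G(\frac{y+z}2)$, so it is affine. The $3\leftrightarrow1$ relation $G(3y)=3G(y)$ makes it linear, as required.

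\emph{Peaks and holes.} Let $U=[z,3z/2]\subset\bar I$ and $\lambda>0$. Take $y\in U$ with $\theta(y)\le\lambda$, and $z_1,z_2\in U$ with $\theta\ge6\lambda$. Complete them into a $2\leftrightarrow2$ quartet with $\tilde y=z_1+z_2-y\in[z/2,2z]$. With $N(x)=x/\theta(x)$ we have $N(z_1)+N(z_2)\le N(y)/2$. Hence
\[
[u]^2\ge\tfrac14\big(N(y)+N(\tilde y)\big)^2\ge N(y)N(\tilde y),\qquad
\Theta[u]^2\ge y\tilde y\,\theta(z_1)\theta(z_2).
\]
The value $\theta(\tilde y)$ has dropped out. Integrating over the independent variables $y,z_1,z_2$ gives
\begin{equation}
\Big(\int_{U\cap\{\theta\ge6\lambda\}}\theta\,dx\Big)^2\,\big|U\cap\{\theta\le\lambda\}\big|\lesssim\sigma .
\label{peak}
\end{equation}
Let $\lambda_U\lesssim1$ be a median of $\theta$ on $U$. The choices $\lambda=\lambda_U$ and $\lambda=\lambda_U/6$ yield
\[
\int_{U\cap\{\theta\ge6\lambda_U\}}\theta\,dx\lesssim\sigma^{1/2},\qquad
\lambda_U^2\,\big|U\cap\{\theta\le\lambda_U/6\}\big|\lesssim\sigma .
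\]
Cover $I$ by a fixed finite chain of overlapping intervals $U$. One of them carries a mass $\gtrsim1$. By the first inequality its median is $\gtrsim1$. By the second, its neighbours also carry a mass $\gtrsim1$. Continuing along the chain, all medians are $\asymp1$. So there is $C_0\ge2$ such that
\begin{equation}
|\{\theta<1/C_0\}|\lesssim\sigma,\qquad\int_{\{\theta>C_0\}}\theta\,dx\lesssim\sigma^{1/2}.
\label{trunc}
\end{equation}

\emph{First estimate.} Let $\hat\theta$ be $\theta$ truncated to $[1/C_0,C_0]$. The quartets affected by the truncation have measure $\lesssim\sigma^{1/2}$, and on the others $W\Theta\gtrsim1$. Thus $\|[1/\hat\theta]\|_{L^1(\Sigma)}\lesssim\sigma^{1/2}$. Equations (\ref{lin}) and (\ref{trunc}) give $\Omega\lesssim\sigma^{1/2}$, and so $\|\theta-1\|_{L^1}\lesssim\sigma^{1/2}$.

\emph{Second estimate.} The set where $|\theta-1|>1/200$ now has small measure. For each $x_1\in I$, the quartets of $\Sigma$ whose other three frequencies avoid this set have area $\gtrsim1$. If $\theta_1>2$, these quartets satisfy $|[u]|=|[u-1]|\ge1/4$ and $\Theta\gtrsim\theta_1$. Hence $\int_{\{\theta>2\}}\theta\,dx\lesssim\sigma$. The truncation therefore affects only a set of measure $\lesssim\sigma$. Equation (\ref{lin}) with $q=2$ and the $L^1$ bound give $\|\hat\theta-1\|_{L^2}^2\lesssim\sigma$. Together these bounds give $\int\Phi(\theta)\lesssim\sigma$. \epf

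\subsection{Entropy flux}

Let $\delta_i=\chi_t(s_i)-\chi_t(s_4)$. Then $\delta_1\ge\delta_2\ge\delta_3\ge\delta_4=0$, and all of them vanish unless the quartet straddles $t$. Define
\[
D(t)=\int\chi_t(s_4)\,\Theta[u]^2d\mu,\qquad J(t)=-\int\Theta[u]\sum_i\delta_ix_iu_i\,d\mu .
\]
Multiplying the equation by $\chi_t/\theta$ and using (\ref{weak}) gives the entropy budget
\begin{equation}
D(t)+\int\chi_t\frac F\theta\,dx\le\int\chi_t\gamma\,dx+J(t).
\label{budget}
\end{equation}
For classical states this is an equality. For Eq.~(\ref{reg}) an integration by parts adds at most $n^{-2}(2n+\int\chi_t'^2/(4\chi_t)\,ds)=O(1/n)$ to the right side. The proof below shows that the integrand of $J$ has an integrable positive part, so all terms are finite.

\begin{lemma}\label{l3}
$J(t)\lesssim(\int\theta w_t\,ds)^2$. Moreover, for any $m>0$,
\begin{equation}
J(t)\le\frac{\Pi(t)}m+Cm^2(H+H^3),\qquad H=\int\Phi(\theta/m)\,w_t\,ds .
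\label{Jfine}
\end{equation}
\end{lemma}

\pf Put $e_{12}=\delta_1-\delta_2$, and $e_{ij}=\delta_i+\delta_j$ for the other pairs $i<j$. For all real $N_i$ we have $\delta_1N_1^2+\delta_2N_2^2\ge2\delta_2|N_1N_2|$, and so
\begin{equation}
-\Big(\sum N_i\Big)\Big(\sum\delta_iN_i\Big)\le\sum_{i<j}e_{ij}|N_iN_j| .
\label{alg}
\end{equation}
With $N_i=x_iu_i$, the integrand of $J$ is at most $\sum e_{ij}y_iy_j\theta_k\theta_l$, where $k,l$ are the remaining indices. For the pairs $(1,2)$ and $(3,4)$ we have $e_{ij}y_i\lesssim y_i\ln(y_j/y_i)\le\Delta$, and we use (\ref{A}). For $i\le2<j$ we have $e_{ij}y_i\le2y_2$, and we use (\ref{B}), whose singularity is integrable in $s_i$. In all cases the marginal of $e_{ij}y_iy_j\,d\mu$ in $(s_k,s_l)$ is $\lesssim w_t(s_k)w_t(s_l)$. This proves the first claim.

For the second we scale to $m=1$ and write $\Phi_i=\Phi(\theta_i)$. The integrand of $J-\Pi$ is $\Theta$ times the left side of (\ref{alg}), now with $N_i=x_i(u_i-1)$. If all $\theta_i\le2$, it is at most
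\[
\sum e_{ij}y_iy_j\theta_k\theta_l|1-\theta_i||1-\theta_j|\lesssim y_2y_4\sum\Phi_i .
\]
If some $\theta_i>2$, we bound the integrands of $J$ and $-\Pi$ separately, by
\[
\sum e_{ij}y_iy_j\theta_k\theta_l+C\Delta\Lambda\sum_jy_j\prod_{i\ne j}\theta_i .
\]
We insert $\theta_i\le2+\Phi_i$, expand, and use $1\le\sum\Phi_i$ in the constant term. Terms with one factor $\Phi_i$ integrate to $O(H)$ by (i). Terms with two or three factors integrate to $O(H^2)$ or $O(H^3)$, by the marginal bound above and by (\ref{A}). \epf

\subsection{Entropy production of the whole cascade}

Consecutive windows overlap, so $|A(t+1)-A(t)|\lesssim\Omega(t)+\Omega(t+1)$. Summing such differences gives, for any signed measure $\theta$,
\begin{equation}
\int|\theta-A(t)|\,w_t\,ds\lesssim\sum_{j\in\mathbb Z}w(j)\,\Omega(t+j).
\label{chain}
\end{equation}
Integration of the equation gives $\int\gamma\theta\,dx\le1$. By (\ref{hyp}), $A(t)+\Omega(t)\lesssim e^{-t}$ for $t\ge1$. For the lower windows, Lemma~\ref{l2} gives, for any $t_0\ge5$,
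\[
\sum_{t+j\le1}\Omega(t+j)^2\lesssim\sum_{t+j\le1}\sigma(t+j)\le4D(t_0).
\]
Since $w_{t_0}=e^{-t_0/9}w$ for $s<0$, Eq.~(\ref{chain}) at $t=1$ yields $\int\theta w_{t_0}ds\lesssim1+e^{-t_0/9}D(t_0)^{1/2}$. Equation (\ref{budget}) and Lemma~\ref{l3} then give
\[
D(t_0)\le\int\chi_{t_0}\gamma\,dx+C+Ce^{-2t_0/9}D(t_0),
\]
with $C$ independent of $t_0$. We fix $t_0$ so that the last coefficient is below $1/2$. Then $D(t_0)\lesssim1$, whatever the forcing. Hence, for all $t$,
\begin{equation}
\sum_{t+j\le1}\sigma(t+j)+\sum_j\Omega(t+j)^2\lesssim1,\qquad A(t)\lesssim(1+|t|)^{1/2}.
\label{global}
\end{equation}
For Eq.~(\ref{reg}), the windows centred below $2-n$ are omitted from (\ref{global}). Integration of that equation also gives $\int\theta\,ds\le n^2$. At fixed $t$ these windows thus contribute $O(n^2e^{-n/9})$ to (\ref{chain}), and the argument is unchanged.

\subsection{Existence of stationary states}

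Let $\mathcal K$ be the set of $\theta\ge0$ in $L^1(-n,n)$ with $\int\theta\,ds\le n^2$. Since $W_n$ is bounded, $e^s\mathcal C_n$ is a continuous cubic map on $L^1$, and its integral vanishes. It is a nonnegative gain term plus $\theta$ times a function bounded by some $\lambda$, uniformly on $\mathcal K$. Define $\mathcal T\theta$ as the solution, with Neumann conditions, of
\[
(-n^{-2}\partial_s^2+n^{-2}+e^s\gamma+\lambda)\,\mathcal T\theta=e^s\mathcal C_n(\theta)+\lambda\theta+e^sF .
\]
The right side is at least $e^sF$, so $\mathcal T\theta$ is $C^1$ and strictly positive when $n$ is large. Integration gives $(n^{-2}+\lambda)\int\mathcal T\theta\,ds\le\lambda n^2+1$. Thus $\mathcal T$ is a continuous compact map of $\mathcal K$ into itself, and Schauder's theorem provides a solution of Eq.~(\ref{reg}).

By (\ref{global}), any sequence of solutions has a weakly convergent subsequence, and the tails of $\int\theta w\,ds$ are uniformly small. Properties (ii) and (iii) allow us to pass to the limit in the weak form. Limit states therefore exist and solve the equation as stated in Theorem~\ref{th1}. By lower semicontinuity they inherit $\int\gamma\theta\,dx\le1$ and the bounds on $\Omega$ and $A$.

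\section{From broadband dissipation to KZ spectra}
\label{sec4}

From now on $\theta$ is any stationary state.

\subsection{Energy flux}

We first compute some moments of $K$. Let $K_1(s)=\int K(s,s_2,s_3)\,ds_2ds_3$. Expanding $\Theta[u]=\sum_jx_j\prod_{i\ne j}\theta_i$ around $\theta=1$ in (\ref{weak}), we get
\[
3\int K_1f\,ds=-\int[\varphi][f]\,d\mu,\qquad
3\int K s_1s_2\,d^3s=\int[\varphi]\big([s^2]-4\bar sh\big)\,d\mu .
\]
Write $d\mu=\int d\mu_\tau\,d\tau$, and map $\mu_\tau$ to $\mu_0$ by a dilation. Apart from powers of $e^\tau$, which cancel, $h$ is unchanged, $[s^2]$ becomes $[s^2]+2\tau h$, and $\bar s$ becomes $\bar s+\tau$. Because $\varphi'$ is even and $\sum x_i=0$, integration by parts gives
\[
\int\sum x_i\varphi(s_i+\tau)\,d\tau=h,\qquad\int\tau\sum x_i\varphi(s_i+\tau)\,d\tau=-\tfrac12[s^2].
\]
Using $h_2=[s^2]-2\bar sh$, we find
\begin{equation}
\int K_1\,ds=\int s^2K_1\,ds=0,\qquad3\int sK_1\,ds=-\kappa,\qquad\int Ks_1s_2\,d^3s=\beta\kappa .
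\label{mom}
\end{equation}
Here $\kappa>0$, because the strict convexity of $y\ln y$ gives $h>0$ on ordered quartets with $y_1\Delta>0$.

Let $\psi(s)=(3/\kappa)\int_{-\infty}^sK_1$. By (\ref{mom}), $|\psi|\lesssim w$, $\int\psi=1$ and $\int s\psi=0$. We define a local temperature and the fluctuation around it:
\[
m(t)=\int\psi(s-t)\,\theta(s)\,ds,\qquad v(s)=\theta(t+s)-m(t),\qquad\eta(t)=\int|v|\,w\,ds .
\]
Both $|m(t)-A(t)|$ and $\eta(t)$ are bounded by a multiple of the left side of (\ref{chain}). So (\ref{global}) gives
\begin{equation}
\sup\eta+\int_{\mathbb R}\eta^2\,dt\lesssim1 .
\label{eta}
\end{equation}
We now substitute $\theta=m+v$ in the cubic form $\Pi$. The constant term vanishes and $3\int K_1v\,ds=-\kappa m'$. Therefore
\begin{equation}
\Pi=-\kappa m^2m'+3m\,Q+O(\eta^3),\qquad Q=\int K\,v(s_1)v(s_2)\,d^3s=O(\eta^2).
\label{fourier}
\end{equation}
The first term is the flux law postulated in Ref.~\cite{Humbert16}. Here it comes with its coefficient and with a remainder controlled by (\ref{eta}).

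\subsection{KZ spectrum without a transparency window}

We complete the proof of Theorem~\ref{th1}. For $t\ge0$, property (ii) and the bounds on $A$ give $|\Pi(t)|\lesssim(\int\theta w_t\,ds)^3\lesssim e^{-t/3}$. Testing the equation with $\varphi_t-\varphi_\tau$ and letting $\tau\to\infty$, we obtain $\Pi(t)=\int\varphi_t(\gamma\theta-F)\,dx$. For $t\le0$, integration of (\ref{fourier}) gives
\begin{equation}
\frac\kappa3m(t)^3=\int_t^0\Pi\,d\tau+O\Big(1+\sup_{[t,0]}|m|\Big).
\label{sum}
\end{equation}

As $t\to-\infty$, $\Pi$ tends to $\int\gamma\theta\,dx-1\le0$, while the error in (\ref{sum}) is $O(|t|^{1/2})$. A negative limit would force $m\to-\infty$. This is impossible, because $\theta\ge0$ implies $m\ge-C\eta$. Hence $\int\gamma\theta\,dx=1$: no energy is lost at $k=0$. It follows that
\[
\Pi(t)=\int\chi_t(F-\gamma\theta)\,dx\le1 .
\]

We have $\int_t^0\chi_\tau(s)\,d\tau=\min\{|t|,\max(-s,0)\}+O(1)$. Also $\int_{s<2}(1+|s|)\gamma\theta\,dx\lesssim1$, by (\ref{hyp}), (\ref{global}) and $dx=e^sds$. Thus
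\begin{equation}
\int_t^0\Pi\,d\tau=\frac\kappa3\kz(t)^3+O(1).
\label{intflux}
\end{equation}
Since $\kz$ is nonincreasing, (\ref{sum}) and (\ref{intflux}) first give $\sup_{[t,0]}|m|\lesssim1+\kz(t)$, and then
\begin{equation}
|m(t)-\kz(t)|\lesssim\big(1+\kz(t)\big)^{-1}.
\label{mkz}
\end{equation}
The function $\kz^3$ is Lipschitz in $s$, so $\kz$ varies by $O(1)$ over a unit interval. With (\ref{eta}) this proves (\ref{main1}) for $t\le0$. For $t>0$ it follows from $A\lesssim1$. Finally, the power dissipated below $e^t\le1$ is $\lesssim\int_{-\infty}^te^s\theta\,ds\lesssim e^t(1+|t|)^{1/3}$. \epf

\subsection{The second logarithm}

To prove Theorem~\ref{th2} we must evaluate $Q$, and this requires the shape of $v$. The idea is that of Thomson's principle in conduction. The entropy produced is nearly the least that is compatible with the flux, so $v$ is close to the minimizer, which is linear in $s$.

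On $(-\ell,0)$ we have $\kz=(3|t|/\kappa)^{1/3}$. We put $p=\kz'=-1/(\kappa\kz^2)$. Let $L_0$ be a large constant. For $L_0\le L\le\ell$ we claim that
\begin{equation}
\int_{-\ell}^{-L}\Omega_1^2\,dt\lesssim L^{-2/3},\qquad\Omega_1(t)=\inf_\alpha\int_{I_t}|\theta-\alpha-p(t)s|\,ds .
\label{affine}
\end{equation}
We prove this first for classical states.

\paragraph*{Size of the fluctuations:} Let $H(t)$ be as in (\ref{Jfine}), with $m=m(t)$ and $-\ell\le t\le-L_0/2$. For $|j|\le|t|/2$, the means $A_j=A(t+j)$ are comparable to $m\asymp|t|^{1/3}$ by (\ref{mkz}). Since $\sigma\lesssim1$, the second part of Lemma~\ref{l2} applies. The elementary bound $m^2\Phi(\theta/m)\lesssim A_j^2\Phi(\theta/A_j)+(A_j-m)^2$ then gives
\[
m^2H\lesssim\sum_{|j|\le|t|/2}w(j)\big(\sigma(t+j)+(A_j-m)^2\big)+e^{-|t|/20}.
\]
The last term accounts for the other windows, where we used $m^2\Phi(\theta/m)\le m|\theta-m|$. Moreover $|A_j-m|\lesssim\eta(t)+\sum_{|i|\le|j|}\Omega(t+i)$. By (\ref{global}) and (\ref{eta}), on this range of $t$,
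\begin{equation}
\sup m^2H+\int m^2H\,dt\lesssim1 .
\label{H}
\end{equation}

\paragraph*{Upper bound on the entropy production:} By (\ref{H}) there is $t\in[2-L,2-L+L^{2/3}]$ with $m^2H\lesssim L^{-2/3}$. At this point $m=\kz(-L)+O(1)$, so (\ref{Jfine}) and $\Pi\le1$ give $J(t)\le1/\kz(-L)+CL^{-2/3}$. Also $\int\chi_t\gamma\,dx\lesssim e^t$, and $\chi_t=1$ on the support of $F$.

Since $F\,dx\le Mw_{-\ell}\,ds$, we have $\int F\theta\,dx\le\kz(-\ell)+C$. Jensen's inequality gives $\int F/\theta\,dx\ge1/\kz(-\ell)-CL^{-2/3}$. We insert these bounds in (\ref{budget}) and use $(1/\kz)'=\kappa p^2$:
\begin{equation}
\int_{-\ell}^{-L}dt\int\Theta[u]^2d\mu_t\le D(-L)\le\kappa\int_{-\ell}^{-L}p^2dt+CL^{-2/3}.
\label{upper}
\end{equation}

\paragraph*{Distance to the minimizer:} For given $t$, let $Z=\Theta^{1/2}[u]$ if all $\theta_i\in[m/2,2m]$, and $Z=0$ otherwise. Then
\begin{equation}
|Z+[\theta]|\lesssim m\,y_4\sum\Phi(\theta_i/m).
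\label{Z}
\end{equation}
In the first case this is Taylor's formula. In the second, $\max|\theta_i/m-1|\ge1/2$ and it follows from $[\theta]=[\theta-m]$.

By (i) and scale invariance, $\int[\theta]h\,d\mu_t=\int G(s-t)\theta(s)\,ds$ for a fixed function $G$ with $|G|\lesssim w$, $\int G=0$ and $\int sG=\kappa$. This equals $\kappa\tilde m'(t)$, where $\tilde m$ is defined like $m$ with the weight $-\kappa^{-1}\int_{-\infty}^sG$. This weight is $O(w)$ and has integral one, so $\tilde m=m+O(\eta)=\kz+O(1)$. From (\ref{Z}) and (i),
\[
R(t):=\int(Z+ph)^2d\mu_t\le\int\Theta[u]^2d\mu_t-2\kappa p\,\tilde m'+\kappa p^2+C|p|mH .
\]
We integrate over $(-\ell,-L)$. As $p$ is monotone, integration by parts gives $\int p\,\tilde m'dt=\int p^2dt+O(L^{-2/3})$. The last term contributes $O(1/L)$ by (\ref{H}). By (\ref{upper}) the terms in $\int p^2$ cancel, which leaves $\int R\,dt\lesssim L^{-2/3}$.

We apply (\ref{lin}) with $q=1$ to $\theta-ps$ on $I_t$. By (\ref{Z}) and the lower bound on $W$, this gives $\Omega_1\lesssim R^{1/2}+mH$. Since $H\lesssim L^{-2/3}$, Eq.~(\ref{H}) gives $\int m^2H^2dt\lesssim L^{-2/3}$, and (\ref{affine}) follows.

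\paragraph*{Limit states:} Apply the three steps above to the approximating solutions, at fixed $\ell$. Their functions $m$ and $\Pi$ converge locally uniformly to those of the limit, and they satisfy (\ref{global}). The additional errors come from the term $O(1/n)$ in (\ref{budget}), the windows below $2-n$, the part of $F$ below $e^{-n}$, and the replacement of $W_n$ by $W$ in $\int[\theta]h\,d\mu_t$ and $\int h^2d\mu_t$. All tend to zero as $n\to\infty$, the last by (iii). Thus (\ref{affine}) holds for large $n$. It passes to the limit by the lower semicontinuity of $\Omega_1$ and Fatou's lemma.

\paragraph*{Integration of the flux:} Let $t\in B=[-2L,-L]$, with $2L_0\le L\le\ell/4$, and put $\eta_1(t)=\int|v(s)-p(t)s|\,w\,ds$. We apply (\ref{chain}) to $\theta-\kz$. Its distance to the constants on $I_{t+j}$ is at most $\Omega_1(t+j)+CL^{-5/3}$ for $|j|\le L/2$, and is $O(1)$ for all $j$. Taylor's formula for $\kz$ and the identity $\int s\psi=0$ then give
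\[
\eta_1(t)\lesssim\sum_{|j|\le L/2}w(j)\,\Omega_1(t+j)+L^{-5/3},\qquad\int_B\eta_1^2\,dt\lesssim L^{-2/3}.
\]
By (\ref{mom}), $Q=\beta\kappa p^2+O(|p|\eta_1+\eta_1^2)$. Since $3\kappa\kz p^2=1/|t|$ and $\int_Bp^2dt\lesssim L^{-1/3}$, we obtain
\[
\int_B\Big|3mQ-\frac\beta{|t|}\Big|\,dt\lesssim L^{-1/6}.
\]
These errors are summable over dyadic values of $L$. Integrating (\ref{fourier}) again, with (\ref{eta}) and (\ref{intflux}), we find
\begin{equation}
\frac\kappa3m(t)^3=|t|-\beta\ln|t|+O(1)\qquad(-\ell/2\le t\le-1).
\end{equation}
The mean of $\eta\lesssim\eta_1+|p|$ over $B$ is $O(L^{-2/3})$. Taking the cube root proves (\ref{main2}) for $L\ge2L_0$. For smaller $L$ it is contained in Theorem~\ref{th1}.

\subsection{Sign of the correction}

It remains to prove that $\beta>0$. As $h>0$, it suffices to show that $h_2>0$ on ordered quartets with distinct $y_i$. Write
\[
s_4-\bar s=\alpha_1+\alpha_2+\alpha_3,\quad s_3-\bar s=\alpha_1-\alpha_2-\alpha_3,\quad
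s_2-\bar s=-\alpha_1+\alpha_2-\alpha_3,\quad s_1-\bar s=-\alpha_1-\alpha_2+\alpha_3 .
\]
The ordering means $\alpha_1>\alpha_2>|\alpha_3|$. Since $\sum x_i=0$,
\[
h_2/4=\alpha_1\alpha_2(x_4+x_1)+\alpha_1\alpha_3(x_4+x_2)+\alpha_2\alpha_3(x_4+x_3).
\]
For a $2\leftrightarrow2$ quartet this is at least
\[
\alpha_1\alpha_2\big((y_4+y_1)-(y_4-y_2)-(y_4-y_3)\big)=2\alpha_1\alpha_2y_1>0 .
\]
For a $3\leftrightarrow1$ quartet it equals
\[
\tfrac12\alpha_1y_3\ln\frac{y_4}{y_3}+\tfrac12\alpha_2y_2\ln\frac{y_4}{y_2}+(\alpha_1+\alpha_2)\,\alpha_3y_1 .
\]
Because $y_4\ge y_2+y_3$, both $y_3\ln(y_4/y_3)$ and $y_2\ln(y_4/y_2)$ are at least $y_2\ln2$. If $\alpha_3<0$, then $|\alpha_3|y_1\le y_2|\alpha_3|e^{-4|\alpha_3|}\le y_2/(4e)$. Since $\frac12\ln2>1/(4e)$, the sum is positive. Theorem~\ref{th2} is proved. \epf

\subsection{Discussion}

Theorem~\ref{th1} replaces the hypothesis of a transparency window by the condition $k_d\gg k_f$. Under this condition the leak of flux is small for $k\ll k_d$, although every mode is damped. The condition is also necessary for a long cascade, since the flux dies out above $k_d$. The filtered rates of Ref.~\cite{MAM} lie between a positive multiple of $a+bk^2$ and $a+bk^2$ itself, so they satisfy (\ref{hyp}). Within the kinetic equation, filtered and unfiltered plates thus have the same asymptotic spectrum.

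When $bk_d^2\gg a$, Eq.~(\ref{kd}) gives a cutoff frequency proportional to $P^{1/3}b^{-1/2}$. For $\gamma\propto\omega^\lambda$ with $\lambda\geq0$, the choice $\gamma(k_d)k_d^2=gP^{2/3}$ proves for the kinetic equation the exponent found in Ref.~\cite{Humbert16}. Below the forcing range $\kz$ is flat, which agrees qualitatively with the low frequency plateau reported in Ref.~\cite{Naert}.

Theorem~\ref{th2} says that the cutoff $k^*$ obtained by fitting the usual formula, with the prefactor of Eq.~(\ref{phys}), depends on where the fit is made. Up to a bounded factor it drifts as $k_d\,(\ln(k_d/k))^{-\beta/2}$.

The simulations of Ref.~\cite{MAM} have $k_f\approx16$~m$^{-1}$ and an observed cutoff near $200$~m$^{-1}$, so the factor $\ln^{1/3}$ stays below about $1.4$. The term $O(1)$ in Eq.~(\ref{phys}) cannot be neglected there, and the theorems do not predict the observed law $E^{(1D)}\propto P^{0.52}k^{-0.2}$. They show that such a law cannot persist in these stationary states as the cascade gets longer.

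\section{Conclusion}

The isotropic kinetic equation of a plate has stationary states under the measured damping law. These states, and all classical ones, follow the logarithmic KZ spectrum with an error that is uniform in the forcing and in the coefficients $a$ and $b$. The spectrum has a second, negative, logarithmic correction whose coefficient depends only on the FVK interaction.

The results concern the kinetic equation; its derivation from the FVK dynamics is assumed. We have not shown that the limit states are unique, smooth or stable, and the integrals $\kappa$ and $\beta$ have not been evaluated numerically. A direct test would be to reduce $a$ and $b$ by a common factor at fixed weak forcing. The KZ spectrum should then appear without any filter.

\end{document}
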